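# A short proof of the structure and training theorems for cross Z-complementary pairs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu, Yang, Guan and Xiao introduced cross Z-complementary pairs, described their structure, constructed the perfect ones from Golay pairs, and showed that they give optimal training for spatial modulation. We give short, self-contained proofs. The structure theorem follows by locating the last nonzero autocorrelation of the sum and of the difference of the two sequences. The training theorem follows from one sign-reversing translation. Both proofs give somewhat more than the original statements.

## 1. Statements and previous work

### The structure theorem

Sequences of length $N$ are indexed by $0,\dots,N-1$ and extended by zero. Write

$$\rho_{x,y}(\tau)=\sum_i x_i\overline{y_{i+\tau}},\qquad \rho_x=\rho_{x,x}.$$

For a pair $(a,b)$ of length $N$, put

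$$A=\rho_a+\rho_b,\qquad C=\rho_{a,b}+\rho_{b,a}.$$

Replacing $\tau$ by $-\tau$ conjugates both functions, so it suffices to consider $\tau\ge0$.

The pair is a *Golay pair* if $A(\tau)=0$ for all $\tau\ge1$. For $1\le Z<N$, it is an *$(N,Z)$ cross Z-complementary pair* (CZCP) if it satisfies the front and tail conditions

$$A(\tau)=0\quad(1\le\tau\le Z),\tag{F}$$

$$A(\tau)=C(\tau)=0\quad(\tau\ge N-Z).\tag{T}$$

A CZCP is *perfect* if $Z=N/2$. We write $(e\,|\,f)$ for concatenation.

**Theorem 1.** *Let $a,b$ be complex sequences of length $N$ with no zero entries.*

*(i) Condition (T) holds if and only if there is $\varepsilon\in\{1,-1\}$ such that*

$$b_i=\varepsilon a_i\quad(0\le i<Z),\qquad b_i=-\varepsilon a_i\quad(N-Z\le i<N).\tag{S}$$

*In that case $Z\le N/2$.*

*(ii) The pair is a perfect CZCP if and only if $a=(e\,|\,f)$ and $b=\pm(e\,|-f)$ for a Golay pair $(e,f)$ of length $N/2$. Every perfect CZCP is itself a Golay pair.*

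We call $\varepsilon=b_0/a_0$ the *sign* of the CZCP.

### The training theorem

We use the model of [1]. Each of $M$ antennas sends a training sequence $x_m:\mathbb Z/L\mathbb Z\to\mathbb C$ of energy $\sum_t|x_m(t)|^2=E$, with a cyclic prefix, through a channel with delays $0,\dots,\lambda$. The receiver sees $Xh+\nu$. Here $h$ is the unknown channel, $\nu$ is white noise of variance $\sigma^2$, and the $d=M(\lambda+1)$ columns of $X$ are the shifts $t\mapsto x_m(t-l)$ for $0\le l\le\lambda$.

Let $G=X^{\mathsf H}X$. The least-squares estimate of $h$ has error $G^{-1}X^{\mathsf H}\nu$, with covariance $\sigma^2G^{-1}$. Its normalized mean-square error is therefore

$$\mathrm{MSE}=\frac{\sigma^2}{d}\operatorname{tr}G^{-1},$$

which we take to be infinite if $G$ is singular.

Spatial modulation allows only one active antenna at a time. Given pairs $(a^m,b^m)$ of length $N$, for $1\le m\le M$, and an even number $J\ge2$, define the *alternating schedule* as follows. Divide the $L=JMN$ time positions into $J$ rounds, each consisting of $M$ slots of length $N$. Antenna $m$ is active only in the $m$-th slot of each round. There it sends $a^m$ in odd rounds and $b^m$ in even rounds. For example, $M=3$ and $J=2$ give

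$$\begin{pmatrix}x_1\\x_2\\x_3\end{pmatrix}=
\left(\begin{array}{ccc|ccc}a^1&0&0&b^1&0&0\\0&a^2&0&0&b^2&0\\0&0&a^3&0&0&b^3\end{array}\right).$$

**Theorem 2.**

*(i) Any training sequences of energy $E$ have $\mathrm{MSE}\ge\sigma^2/E$, with equality if and only if $G=EI$.*

*(ii) Let the $(a^m,b^m)$ be $(N,Z)$-CZCPs with a common sign and entries of modulus one. Then the alternating schedule, for which $E=JN$, attains this bound for every $\lambda\le Z$.*

### What was known

Liu, Yang, Guan and Xiao [1] work with $q$-th roots of unity. Their paper has no numbered theorem. Its main results are:

- the necessity of (S) and the bound $Z\le N/2$ (Property P1);
- the description and constructions of perfect CZCPs;
- Theorem 2 for even $M$ and two particular assignments of pairs to antennas.

Their proof of P1 first shows that $a_0\overline{b_0}$ is real, in order to normalize the pair. It then runs an induction inward from both ends, expanding, adding and subtracting two correlation equations at each step. For training, they derive separate conditions for each antenna, for neighbouring antennas, and for the wrap-around. They reduce these to five conditions on a $2\times2$ seed matrix, to be checked for each of two seeds. The second seed uses further correlation identities (Property P2).

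I know of no other proof of the necessity of (S). The later papers [2–4] quote the bound $Z\le N/2$ from [1], and [3] also quotes (S). For binary pairs, the fact that (S) implies the condition on $C$ is due to Huang, Pai and Chen [5], as recorded in [3]. Concatenation of Golay pairs goes back to Golay [6], and the sum and difference of a pair are the classical ingredients of Turyn's product [7]. Theorem 2(i) is standard [8].

### What is new

The contribution is the two arguments below.

1. The functions $A\pm C$ are each the autocorrelation of a single sequence. Hence (T) is just a statement about supports, and neither normalization nor induction is needed.
2. Translation by one round negates all interference between slots at once. No seed matrices, identities from P2, or separate wrap-around case are needed.

As by-products, Theorem 1 holds over any alphabet of nonzero complex numbers, including QAM. Theorem 2 allows any number of antennas and an unrelated CZCP on each. Neither proof uses a cited result.

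## 2. Proof of Theorem 1

Put $u=a+b$ and $v=a-b$. Then

$$\rho_u=A+C,\qquad \rho_v=A-C.\tag{1}$$

If the first and last nonzero entries of a sequence $x$ are $x_r$ and $x_s$, then $\rho_x(s-r)=x_r\overline{x_s}\ne0$, and $\rho_x$ vanishes at all larger shifts. So (T) says exactly this:

> $(*)$ Neither $u$ nor $v$ has two nonzero entries at distance $N-Z$ or more.

Negating $b$ swaps $u$ and $v$, preserves (F) and (T), and flips $\varepsilon$. We use this symmetry freely.

**(i)** Assume $(*)$. Since $u+v=2a$, the sequences $u$ and $v$ have no common zero among the positions $0,\dots,N-1$. By symmetry, suppose $u_0\ne0$. By $(*)$, $u$ vanishes on the last $Z$ positions. Hence $v_{N-1}\ne0$, and by $(*)$ again, $v$ vanishes on the first $Z$ positions. This is (S) with $\varepsilon=1$. The two sets of positions must be disjoint, so $2Z\le N$.

Conversely, (S) confines each of $u$ and $v$ to $N-Z$ consecutive positions, which gives $(*)$.

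**(ii)** Let $N=2Z$. By (i), and up to negating $b$, condition (T) says that $a=(e\,|\,f)$ and $b=(e\,|-f)$ for some $e,f$ of length $Z$. Then $u=(2e\,|\,0)$ and $v=(0\,|\,2f)$, so (1) gives

$$A=2(\rho_e+\rho_f).$$

Thus (F) holds exactly when $(e,f)$ is a Golay pair, and then $(a,b)$ is one too. ∎

## 3. Proof of Theorem 2

**(i)** We may assume that $G$ is invertible. Its eigenvalues $g_1,\dots,g_d$ are positive and sum to $\operatorname{tr}G=dE$. Therefore

$$\operatorname{tr}G^{-1}-\frac dE=\sum_{k=1}^d\frac{(g_k-E)^2}{E^2g_k}\ge0.$$

Equality holds exactly when every $g_k$ equals $E$, that is, when $G=EI$.

**(ii)** Up to conjugation, the entries of $G$ are the sums

$$\sum_{t\bmod L}x_m(t)\overline{x_n(t+\tau)},\qquad 0\le\tau\le\lambda\le Z.$$

The diagonal entries are those with $m=n$ and $\tau=0$. Split each sum according to whether $t$ and $t+\tau$ lie in the same slot.

The terms within a slot vanish if $m\ne n$. If $m=n$, they total $\frac J2(\rho_{a^m}+\rho_{b^m})(\tau)$. This is $JN$ when $\tau=0$, and it is zero otherwise by (F).

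In each remaining term, $t$ is among the last $Z$ positions of a slot and $t+\tau$ is among the first $Z$ positions of the next slot, cyclically. The translation $t\mapsto t+MN$ permutes these values of $t$. Since $J$ is even, it interchanges $a^k$ and $b^k$ throughout the cyclic schedule, for every $k$. By (S), it therefore multiplies $x_m(t)$ by $-\varepsilon$ and $x_n(t+\tau)$ by $\varepsilon$. So the sum of the remaining terms equals its own negative, and is zero.

Hence $G=JN\cdot I$. ∎

**Remark.** A common sign can always be arranged by negating some of the $b^m$. It is also necessary when $\lambda\ge1$. If antennas $m$ and $m+1$ have opposite signs, then at $\tau=1$ their $J$ nonzero terms are all equal and cannot cancel.

## 4. Recovering the statements of [1]

The main proofs are complete. This section checks that they cover the formulations in [1], and derives that paper's auxiliary properties as well. Write $\tilde x_i=\overline{x_{N-1-i}}$ and $x(z)=\sum_i x_iz^i$.

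**Property P1.** For a CZCP of sign $\varepsilon$, the normalized pair $(a/a_0,\,b/b_0)$ equals $(a,\varepsilon b)/a_0$. It is therefore a CZCP of sign $1$. Its first $Z$ entries agree and its last $Z$ entries are opposite.

**The two training designs.** In the first design of [1], every antenna uses $(a,b)$. In the second, half use $(a,b)$ and half use $(\tilde b,-\tilde a)$. The latter pair satisfies (F) because $\rho_{\tilde x}=\rho_x$. It satisfies (S) with the same sign as $(a,b)$: reversing both sequences flips the sign, negating one flips it back, and swapping and conjugating leave it unchanged. Both designs, with all their repetitions, are thus cases of Theorem 2(ii).

**Construction 1.** A Golay pair remains one if its members are swapped or multiplied by constants of modulus one. The four families in Construction 1 of [1] are obtained by applying Theorem 1(ii) to these variants.

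In particular, a binary perfect CZCP of length $2n$ exists if and only if a binary Golay pair of length $n$ does. Binary Golay pairs exist in all lengths $2^\alpha10^\beta26^\gamma$ with $\alpha,\beta,\gamma\ge0$ [6, 7]. As in [1], this classical fact gives the lengths $2^{\alpha+1}10^\beta26^\gamma$. We use it nowhere else.

**Construction 2.** Let $q$ be even and $\omega=\exp(2\pi\mathrm i/q)$. Let $p$ be a permutation of $\{1,\dots,\mu\}$ with $p(1)=\mu$, and let $w,w_1,\dots,w_\mu\in\mathbb Z_q$. For $y\in\{0,1\}^\mu$, put

$$g(y)=\frac q2\sum_{k=1}^{\mu-1}y_{p(k)}y_{p(k+1)}+\sum_{k=1}^{\mu}w_ky_k+w.$$

Fix $\varepsilon=\pm1$. At position $\sum_k y_k2^{k-1}$, give $a$ the entry $\omega^{g(y)}$ and give $b$ the entry $\varepsilon(-1)^{y_\mu}\omega^{g(y)}$. Since $y_\mu$ is the leading bit, (S) holds with $Z=N/2$.

Condition (F) holds because $(a,b)$ is a Davis–Jedwab Golay pair [9]. For completeness, here is the standard recursive proof. Start with $P=Q=\omega^w$. For $k=\mu,\dots,1$, replace

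$$(P,Q)\quad\text{by}\quad(P+t_kQ,\;P-t_kQ),\qquad t_k=\omega^{w_{p(k)}}z^{2^{p(k)-1}}.$$

After step $k$, the polynomial $P$ consists of the terms of $a(z)$ with $y_{p(j)}=0$ for all $j<k$. The polynomial $Q$ consists of the same terms multiplied by $(-1)^{y_{p(k)}}$. Both claims follow by splitting on the value of $y_{p(k)}$. We therefore end with $(a(z),\varepsilon b(z))$.

Each step doubles $|P|^2+|Q|^2$ on $|z|=1$. Hence $|a(z)|^2+|b(z)|^2=\sum_\tau A(\tau)z^{-\tau}$ is constant there, which gives (F). By Theorem 1(i), $(a,b)$ is a perfect CZCP.

**Property P2.** Swapping the sequences, reversing both, and conjugating both each preserve (F) and the existence of a sign in (S). They therefore preserve CZCPs.

Multiplying the two sequences by constants $c_1,c_2$ of modulus one preserves (F). It preserves the existence of a sign exactly when $c_1=\pm c_2$. This restriction is missing from P2 as printed in the arXiv version of [1], and it is needed. For example, $((1,-1),(1,1))$ is a $(2,1)$-CZCP, whereas $((1,-1),(\mathrm i,\mathrm i))$ has $C(1)=-2\mathrm i$. The omission does not affect the main results of [1].

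P2 also asserts that

$$\rho_{a,\tilde b}(\tau)-\rho_{b,\tilde a}(\tau)=0\quad\text{for all }\tau,$$

$$\rho_{b,\tilde b}(\tau)-\rho_{a,\tilde a}(\tau)=0\quad\text{for }|\tau|\ge N-Z.$$

Now $\rho_{x,\tilde y}(\tau)$ is the coefficient of $z^{N-1-\tau}$ in $x(z)y(z)$. So the first identity is $ab-ba=0$. The second holds because, by (S), the polynomial $b^2-a^2=-uv$ has terms only in degrees $Z,\dots,2N-2-Z$.

**Property P3.** Let $(a,b)$ be a CZCP with entries $\pm1$, and let $0\le i<Z$. By (S), one of $u_i,u_{N-1-i}$ is $0$ and the other is $\pm2$. Thus

$$a_i+b_i+a_{N-1-i}+b_{N-1-i}=\pm2.$$

Finally, $N$ is even, by the same parity argument as in [1]. The $2(N-1)$ signs $a_ia_{i+1}$ and $b_ib_{i+1}$ sum to $A(1)=0$, so their product is $(-1)^{N-1}$. That product also telescopes to $a_0b_0a_{N-1}b_{N-1}$, which is $-1$ by (S).
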